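\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathrm{Zer}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Diam}{\mathrm{Diam}}

\begin{document}

\title[Roadmaps of degree $(ksd)^{O(k)}$]{A pigeonhole principle for real varieties and roadmaps of degree $(ksd)^{O(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
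Let $S\subset\R^k$ be a semi-algebraic set described by $s$ polynomials of degree at most $d\ge2$. We prove that $S$ has a roadmap of degree $(ksd)^{O(k)}$, and also of degree $(sd)^{O(k\log\log\log k)}$. The same bounds follow for a path between two points of a connected component. The main ingredient is a pigeonhole principle, optimal in $d$: among $k^{O(k)}d^k$ points of a real algebraic set, two are joined inside the set by a path of degree $k^{O(k)}d^{k-1}$. The best published bounds for the degree of a roadmap were $(kd)^{O(k\log k)}$ for smooth complete intersections, $(k^{\log k}d)^{O(k\log k)}$ for algebraic sets, and $s^{k+1}d^{O(k^2)}$ in general. Our theorems concern the size of roadmaps, not the time needed to find them.
\end{abstract}

\maketitle

\section{Introduction}

Two points in the same connected component of a semi-algebraic set $S\subset\R^k$ can be joined by a semi-algebraic path. How complicated must this path be? The question is basic in algorithmic real algebraic geometry, since the answer limits the efficiency of any exact method of motion planning.

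Suppose that $S$ is described by $s$ polynomials of degree at most $d$. Cylindrical decomposition gives a bound doubly exponential in $k$ \cite{SchSh}. Canny \cite{Canny} obtained a singly exponential one by introducing roadmaps, and his method was refined by Basu, Pollack and Roy \cite{BPR00} to give the bound $s^{k+1}d^{O(k^2)}$. It is a recursion of depth $k$ in which each level multiplies the size by $d^{O(k)}$.

Later progress concerned algebraic sets and came from making the recursion shallower. The baby step--giant step method of Safey El Din and Schost \cite{SS11} has depth $\sqrt k$. Basu, Roy, Safey El Din and Schost \cite{BRSS} extended it to all real algebraic sets, with the bound $d^{O(k\sqrt k)}$. Divide and conquer has depth $\log k$. It produces roadmaps of degree $(k^{\log k}d)^{O(k\log k)}$ for algebraic sets \cite{BR14}, and of degree $(kd)^{O(k\log k)}$ for smooth complete intersections \cite{SS17,PSS}.

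An exponent linear in $k$ is expected. Indeed, a real algebraic set has only $O(d)^k$ connected components, and D'Acunto and Kurdyka \cite{DK} showed that a component contained in the unit ball has geodesic diameter $O(d)^{k-1}$. Their paths, however, come with no bound on the degree. To our knowledge the literature leaves open even the existence of paths of degree $(kd)^{O(k)}$.

We prove here that such paths exist, in arbitrary semi-algebraic sets. Our recursion still has depth $\log k$. The gain is that a level of dimension $m$ costs a factor $m^{O(m)}$, whatever the degree of the variety reached at that level.

We use the following standard notion (see \cite{BPRbook,BRSS}).

\begin{definition}
Let $S\subset\R^k$ be semi-algebraic, and write $S_t=S\cap\{X_1=t\}$. A \emph{roadmap} of $S$ is a semi-algebraic subset $\RM(S)\subset S$ of dimension at most one with two properties:
\begin{enumerate}
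\item[$\RM_1$.] its intersection with each connected component of $S$ is non-empty and connected;
\item[$\RM_2$.] it meets each connected component of each slice $S_t$.
\end{enumerate}
\end{definition}

The \emph{degree} of a subset of $\R^k$ or $\C^k$ is the sum of the degrees of the irreducible components of its Zariski closure in $\C^k$. The degree of a path is that of its image. For $d\ge2$ put
\[
\omega(k,d)=\log_2\log_2\Bigl(4+\frac{\log k}{\log d}\Bigr).
\]
All constants implied by $O(\cdot)$ are absolute. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S\subset\R^k$ be defined by a Boolean combination of sign conditions on $s\ge1$ polynomials of degree at most $d\ge2$, and let $\omega=\omega(k,sd)$.
\begin{enumerate}
\item[a)] Any two points of a connected component of $S$ are joined in $S$ by a semi-algebraic path of degree $(sd)^{O(k\omega)}$.
\item[b)] Every finite set $\M_0\subset S$ is contained in a roadmap of $S$ of degree at most $(|\M_0|+1)(sd)^{O(k\omega)}$.
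\end{enumerate}
The quantity $(sd)^{O(k\omega)}$ is bounded both by $(ksd)^{O(k)}$ and, for large $k$, by $(sd)^{O(k\log\log\log k)}$.
\end{theorem}

In particular, algebraic sets have roadmaps of degree $d^{O(k)}$ when $d\ge k$. The same holds when $d\ge k^c$ for a fixed $c>0$, with a constant depending on $c$. The central part of the proof also gives the following statement.

\begin{theorem}\label{thm:pigeon}
Let $Z\subset\R^k$, $k\ge2$, be the zero set of any number of polynomials of degree at most $d$.
\begin{enumerate}
\item[a)] There is a number $n\le k^{O(k)}d^k$ such that, among any $n+1$ points of $Z$, two are joined in $Z$ by a semi-algebraic path of degree at most $k^{O(k)}d^{k-1}$.
\item[b)] Any two points of a connected component of $Z$ are joined in $Z$ by a semi-algebraic path of degree at most $k^{O(k)}d^{2k-1}$.
\end{enumerate}
\end{theorem}

For open sets, the bound on the degree yields a bound on the bit size.

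\begin{corollary}\label{cor:bits}
Let $S=\{P_1>0,\ldots,P_s>0\}$, where the $P_i\in\mathbb{Z}[X_1,\ldots,X_k]$ have degree at most $d\ge2$. Let $x,y\in\mathbb{Q}^k$ lie in the same connected component of $S$, and let $\tau$ bound the bit sizes of their coordinates and of the coefficients of the $P_i$. Then $x$ and $y$ are joined in $S$ by a piecewise polynomial path with rational coefficients and of total bit size $\tau^{O(1)}(sd)^{O(k\omega(k,sd))}$.
\end{corollary}

\begin{remark}
Both powers of $d$ in Theorem \ref{thm:pigeon} a) are optimal. The grid $\{1,\ldots,d\}^k$ has $d^k$ isolated points, and every non-constant path in the curve $X_{i+1}=X_i^d$, $1\le i<k$, has degree $d^{k-1}$. This curve also shows that the exponent in Theorem \ref{thm:main} must be at least linear in $k$.
\end{remark}

\begin{remark}
We do not obtain a roadmap algorithm of complexity $d^{O(k)}$. Our proof uses averaging and compactness, and gives no algorithm running within the stated bounds. Moreover, when $sd$ is bounded, a factor $\log\log\log k$ remains in the exponent.
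\end{remark}

\section{Outline}

The constructions of \cite{SS11,BRSS,BR14,SS17} share one step. A variety $Y$ of dimension $m$ is mapped to $\R^r$. The critical points of a function on the fibers form a polar variety $W$ of dimension $r$, which meets every component of every fiber. Paths in $Y$ are then assembled from paths in $W$ and paths in fibers.

Let $h$ be the B\'ezout-type bound for the number of components of $Y$. One needs about $h$ fibers, and each of them is again a variety whose complexity is comparable to $h$. Halving the dimension does not reduce $h$. This is why each level of the recursion costs $d^{O(k)}$.

We change both the statement proved by induction and the map. The statement is that $Y$ does not contain many points that are pairwise \emph{far apart}, meaning not joined by a path of low degree. Suppose that $\M$ is a set of such points, with $|\M|$ much larger than $h$. By interpolation, through any $h$ points $T\subset\M$ there passes a subvariety $F_T$ of half the dimension and of complexity $m^{O(m)}h$. The points of $T$ have to share this complexity. So, for most $p\in T$, the component of $F_T$ containing $p$ can be crossed in $m^{O(m)}$ steps instead of $h$.

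Now fix $h-1$ points $T_0$ and let the last point $p$ vary. The varieties $F_{T_0\cup\{p\}}$ are the fibers of a single rational map, with base points at $T_0$. By averaging, there is a choice of $T_0$ for which half of the remaining points of $\M$ lie on small components of their fibers. These points are close to one polar variety $W$, of half the dimension and of complexity $m^{O(m)}h$. This contradicts the induction hypothesis for $W$.

Section \ref{sec:conn} relates the pigeonhole property to connectivity. Section \ref{sec:charts} supplies the interpolation and polar constructions, and Section \ref{sec:special} carries out the induction. When $d$ is small, the factor $m^{O(m)}$ is too large. Section \ref{sec:reduction} therefore first reduces the dimension to about $k\log d/\log k$, in $O(\omega)$ giant steps, each made of many baby steps. The main theorems are deduced in Section \ref{sec:main}, and Corollary \ref{cor:bits} in Section \ref{sec:bits}.

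Several ingredients are borrowed. The passage from fibers to polar varieties comes from the papers just cited. Passing a variety through a given finite set is the usual first move of the polynomial method \cite{Guth}. Averaging over the point left out of a sample is the backwards analysis of computational geometry \cite{Seidel}. Other sources are indicated where they are used.

We use \cite{BPRbook} for general facts on semi-algebraic sets. We also use freely the B\'ezout inequality, and the fact that linear projections do not increase degrees \cite{Heintz}.

\section{Connectivity results}\label{sec:conn}

A \emph{track} is a non-empty compact connected semi-algebraic set of dimension at most one. Any two points of a track are joined by a semi-algebraic path inside it.

\begin{lemma}\label{lem:limit}
A sequence of tracks of degree at most $\Delta$, contained in a fixed ball of $\R^k$, has a subsequence converging in the Hausdorff metric to a track of degree at most $\Delta$.
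\end{lemma}

\begin{proof}
We may assume that the tracks converge to a compact connected set $\Gamma$, and that none of them is a point. Their Zariski closures in $\mathbb{P}^k(\C)$ are then curves of degree at most $\Delta$. The Chow variety of such curves is compact, and the incidence relation is closed. Hence $\Gamma$ lies on a curve of degree at most $\Delta$.

The real part of this curve consists of finitely many points and finitely many arcs that are open in it. Being connected, $\Gamma$ meets each arc in at most two intervals. So $\Gamma$ is semi-algebraic.
\end{proof}

\begin{notation}
Until the end of Section \ref{sec:reduction}, $V\subset\R^k$ is a compact semi-algebraic set. No bound will depend on it. For distinct $x,y\in V$, let $\rho(x,y)$ be the least degree of a track in $V$ containing both, or $\infty$ if there is none. Put $\rho(x,x)=0$.

A subset of $\R^N$, $N\ge k$, \emph{lies over $V$} if its projection to the first $k$ coordinates is contained in $V$. We extend $\rho$ to points lying over $V$ by means of this projection.
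\end{notation}

The function $\rho$ satisfies the triangle inequality. By Lemma \ref{lem:limit}, the condition $\rho(x,y)\le\Delta$ is closed.

\begin{definition}
A set lying over $V$ is \emph{$\Delta$-separated} if $\rho(x,y)>\Delta$ for any two distinct points $x,y$ of it. A set $X$ lying over $V$ is \emph{$(n,\Delta)$-small} if each of its $\Delta$-separated subsets has at most $n$ points.
\end{definition}

Smallness is preserved when $n$ or $\Delta$ is increased. A finite $\Delta$-separated set remains so after a sufficiently small perturbation over $V$.

\begin{proposition}\label{prop:conn}
Let $X$ be $(n,\Delta)$-small, where $n$ is a positive integer.
\begin{enumerate}
\item[a)] If $x,y$ lie in the same connected component of $X$, then $\rho(x,y)\le2n\Delta$.
\item[b)] Let $t$ be a positive integer and let $T\subset X$ be $4t\Delta$-separated. With at most $n/t$ exceptions, each $p\in T$ satisfies $\rho(p,x)\le2t\Delta$ for all $x$ in the connected component of $X$ containing $p$.
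\end{enumerate}
\end{proposition}

\begin{proof}
Let $\N$ be a maximal $\Delta$-separated subset of $X$, so that $|\N|\le n$. The sets
\[
X_z=\{x\in X\mid\rho(x,z)\le\Delta\},\qquad z\in\N,
\]
are closed in $X$ and cover it. Let $p\in X$ and let $C$ be its connected component. Put $C_0=\{p\}$ and, for $j\ge1$,
\[
\N_j=\{z\in\N\mid X_z\cap C_{j-1}\ne\emptyset\},\qquad C_j=C\cap\bigcup_{z\in\N_j}X_z.
\]
Both sequences increase with $j$. Every point $x$ of $C_j\cup\N_j$ satisfies $\rho(p,x)\le2j\Delta$.

If $\N_{j+1}=\N_j$, then $C\setminus C_j$ is the union of the sets $C\cap X_z$ with $z\notin\N_j$. So $C_j$ is open and closed in $C$, and $C_j=C$. Consequently, if $C_t\ne C$, then $|\N_j|\ge j$ for all $j\le t+1$.

Taking $t=n$ proves a). In b), an exceptional point has $C_t\neq C$, hence $|\N_t|\ge t$. The sets $\N_t$ attached to different points of $T$ are disjoint, because $T$ is $4t\Delta$-separated. So there are at most $n/t$ exceptional points.
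\end{proof}

\section{Charts, interpolation and polar varieties}\label{sec:charts}

\subsection{Charts}
The varieties in our induction may be singular, but only their regular points will matter.

\begin{definition}
Let $f=(f_1,\ldots,f_c)$, $c\ge1$, be non-constant real polynomials in $N$ variables. Let $\Reg(f)\subset\C^N$ be the set of their common zeros at which the Jacobian matrix has rank $c$. A \emph{chart} is a union $Y$ of irreducible components of $\Reg(f)$. Its \emph{dimension} is $N-c$ and its \emph{weight} is $\sum_i\deg f_i$. We put $Y(\R)=Y\cap\R^N$, and say that $Y$ lies over $V$ if $Y(\R)$ does.
\end{definition}

Since $\Reg(f)$ is smooth, $Y$ is open and closed in it, and $Y(\R)$ is a manifold of dimension $N-c$. Given further non-constant real polynomials $g=(g_1,\ldots,g_r)$, the set
\[
Y[g]=Y\cap\Reg(f,g)
\]
is again a chart. The components of its Zariski closure are components of $\overline Y\cap\{g=0\}$, so
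\begin{equation}\label{eq:bezout}
\deg Y[g]\le\deg Y\cdot\prod_i\deg g_i.
\end{equation}

\subsection{Interpolation}
The next lemma is a simple form of the lower bound of Chardin and Philippon \cite{CP} for Hilbert functions. We prove it with the classical Bezoutian.

\begin{lemma}\label{lem:hilbert}
Let $Y$ be an irreducible chart of dimension $m\ge1$, degree $\delta$, and weight at most an integer $\lambda$. There are $\delta\lambda^m$ monomials of degree less than $(m+1)\lambda$ that are linearly independent on $Y$.
\end{lemma}

\begin{proof}
Let each of $u_1,\ldots,u_m$ be a product of $\lambda$ generic affine forms. The square system $H=(f,u)$ has $\delta\lambda^m$ non-singular zeros on $Y$. Write
\[
H(x)-H(z)=B(x,z)(x-z),
\]
where $B$ is a polynomial matrix whose $i$-th row has degree less than $\deg H_i$. If $z$ is one of these zeros, then $\det B(\cdot,z)$ vanishes at all the others. It does not vanish at $z$, since $B(z,z)$ is the Jacobian matrix. These $\delta\lambda^m$ polynomials are therefore independent on $Y$, and their degrees are less than $(m+1)\lambda$. The lemma follows.
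\end{proof}

\begin{lemma}\label{lem:interp}
With the same hypotheses, put $h=\delta\lambda^m$ and let $1\le r\le m$. Let $\M\subset Y(\R)$ be finite, with $|\M|\ge h$. After an arbitrarily small perturbation of $\M$ in $Y(\R)$, there is a space $\mathcal{L}$ of real polynomials of degree at most $(m+1)\lambda$, of dimension $h+r$, such that for every $T\subset\M$ with $|T|=h$:
\begin{enumerate}
\item the evaluation map $\mathcal{L}\to\R^T$ is onto;
\item if $v\in\mathcal{L}$ is non-zero and vanishes on $T$, then the differential of $v|_{Y(\R)}$ is non-zero at every $p\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluate the monomials of Lemma \ref{lem:hilbert} at $h$ points. The resulting determinant is a non-zero function on the irreducible variety $Y^h$. Non-empty open subsets of $Y(\R)$ are Zariski dense in $Y$, because they consist of smooth points. So we can perturb $\M$ to make this determinant non-zero on every $h$-element subset $T$. Each such $T$ then has real Lagrange polynomials $q_z$, $z\in T$, of degree less than $(m+1)\lambda$.

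For a fixed pair $(T,p)$, conditions (1) and (2) are rank conditions, and are Zariski open on the Grassmannian of spaces $\mathcal{L}$. They hold for the span of the $q_z$ and of $q_p\ell_1,\ldots,q_p\ell_r$, where the $\ell_i$ are affine forms vanishing at $p$ with independent differentials on $Y(\R)$ at $p$. There are finitely many pairs $(T,p)$, so a generic $\mathcal{L}$ satisfies all the conditions.
\end{proof}

\subsection{Polar varieties of rational maps}
To keep critical points away from singularities and base points we use a barrier function, in the spirit of the routing functions of \cite{HRSS}.

\begin{lemma}\label{lem:polar}
Let $Y$ be a chart of dimension $m$ and weight at most $\lambda$. Let $g_0,\ldots,g_r$ be real polynomials of degree at most $D$, where $0\le r<m$, and put $\pi=(g_1/g_0,\ldots,g_r/g_0)$. Let $U$ be the set of points of $Y(\R)$ at which $g_0\ne0$ and $\pi|_{Y(\R)}$ is a submersion. Let $\M\subset U$ be finite and non-empty.

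There are non-constant real polynomials $w_1,\ldots,w_{m-r}$ of degree at most
\[
(4r+1)D+2\lambda+1
\]
such that, for every $p\in\M$, the chart $Y[w]$ meets the connected component of $U\cap\pi^{-1}(\pi(p))$ containing $p$.
\end{lemma}

\begin{proof}
The matrix with rows $\nabla f_1,\ldots,\nabla f_c$ and $g_0\nabla g_i-g_i\nabla g_0$, $1\le i\le r$, has full rank on $U$. Its kernel is the tangent space to the fiber of $\pi$. Append $m-r$ constant rows so that the determinant $\Theta$ of the resulting square matrix vanishes nowhere on $\M$. Let $\xi_1,\ldots,\xi_{m-r}$ be the columns of the adjugate matrix corresponding to the new rows. The degrees of $\Theta$ and of the $\xi_j$ are at most $\lambda+2rD$.

Put $G=g_0\Theta$ and $U'=Y(\R)\cap\{G\ne0\}$. Then $\M\subset U'\subset U$, and on $U'$ the $\xi_j$ form a basis of the tangent spaces to the fibers. By Sard's theorem we can choose $a\in\R^N$ so that
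\[
\psi(x)=\tfrac12|x|^2-a\cdot x-\log|G(x)|
\]
is a Morse function on each fiber $U'\cap\pi^{-1}(\pi(p))$, $p\in\M$. Define
\[
w_j=G\,\xi_j\cdot\nabla\psi=G\,\xi_j\cdot(x-a)-\xi_j\cdot\nabla G.
\]
These are polynomials satisfying the stated degree bound.

On a sublevel set of $\psi$ in $U'$, $|x|$ is bounded above and $|G|$ is bounded away from zero. A zero of $f$ with $G\ne0$ belongs to $\Reg(f)$, in which $Y$ is closed. Hence the sublevel sets are compact. So $\psi$ attains its minimum on the component of $U'\cap\pi^{-1}(\pi(p))$ containing $p$, at some point $z$.

We have $w(z)=0$. The matrix $(\xi_i\cdot\nabla w_j)(z)$ is $G(z)$ times the Hessian of $\psi$ on the fiber, so it is invertible. Thus the differentials of the $w_j$ are independent on $Y$ at $z$, and $z\in Y[w]$.
\end{proof}

\section{The pigeonhole principle in a special case}\label{sec:special}

We now prove the pigeonhole principle for charts.

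\begin{proposition}\label{prop:key}
There are positive integers $E_m,L_m\le(2m)^{O(m)}$ with the following property. If $Y$ is a chart over $V$ of dimension $m\ge1$, degree $\delta$, and weight at most an integer $\lambda$, then $Y(\R)$ is
\[
\bigl(E_m\,\delta\lambda^m,\ L_m\,\delta\lambda^{m-1}\bigr)\text{-small}.
\]
\end{proposition}

\begin{proof}
Put $E_1=3$ and $L_1=1$. For $m\ge2$ put $m'=\lceil m/2\rceil$, $A=(6m^3)^m$, and
\[
E_m=3AE_{m'},\qquad L_m=9A^2E_{m'}L_{m'}.
\]
Both sequences are non-decreasing. Since $m'\le2m/3$, summing geometric series gives first $\log E_m=O(m\log2m)$ and then $\log L_m=O(m\log2m)$. We argue by induction on $m$.

\medskip\noindent{\bf Base case.}
Let $m=1$. Two points in the same component of $Y(\R)$ satisfy $\rho\le\delta$. So the points of a finite $\delta$-separated set lie in distinct components. By Lemma \ref{lem:polar} with $r=0$, $g_0=1$ and $D=0$, each of these components meets a zero-dimensional chart $Y[w]$ with $\deg w\le3\lambda$. This chart has at most $3\delta\lambda$ points by (\ref{eq:bezout}).

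\medskip\noindent{\bf General case.}
Let $m\ge2$. The degree is additive over irreducible components, so we may assume that $Y$ is irreducible. Put
\[
r=\lfloor m/2\rfloor,\qquad h=\delta\lambda^m,\qquad K=AE_{m'},\qquad\Delta=AL_{m'}\,\delta\lambda^{m-1}.
\]

Consider a chart $Y[g]$ of dimension $j\in\{r,m-r\}$, where the $m-j$ polynomials $g$ have degree at most $6m^2\lambda$. Its weight is at most $6m^3\lambda$, and its degree is at most $\delta(6m^3\lambda)^{m-j}$. By the induction hypothesis,
\begin{equation}\label{eq:ind}
\text{the real part of every such chart is $(Kh,\Delta)$-small.}
\end{equation}

We have to show that $Y(\R)$ is $(3Kh,9K\Delta)$-small. Suppose that $\M\subset Y(\R)$ is $9K\Delta$-separated and has $3Kh+1$ points. Apply Lemma \ref{lem:interp}, with a perturbation small enough to preserve the separation. For $T\subset\M$, let $\mathcal{L}_T$ be the space of elements of $\mathcal{L}$ vanishing on $T$.

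\medskip\noindent{\bf Step 1.} \emph{Subvarieties through $h$ points.}
Let $T\subset\M$ have $h$ points. Then $\dim\mathcal{L}_T=r$. Choose a basis $g$ of this space and put $F_T=Y[g](\R)$. This set does not depend on the basis, and it contains $T$ by Lemma \ref{lem:interp} (2). By (\ref{eq:ind}) it is $(Kh,\Delta)$-small.

For $p\in T$, call the pair $(T,p)$ \emph{good} if $\rho(p,x)\le4K\Delta$ for all $x$ in the connected component of $F_T$ containing $p$. The set $T$ is $8K\Delta$-separated, so Proposition \ref{prop:conn} b) applies with $t=2K$. It shows that $(T,p)$ is good for at least half of the points $p\in T$.

\medskip\noindent{\bf Step 2.} \emph{Leaving one point out.}
By Step 1, at least half of all pairs $(T,p)$ are good. Group the pairs according to $T_0=T\setminus\{p\}$. Every group has $|\M|-h+1$ members. Hence there is a set $T_0\subset\M$ of $h-1$ points for which
\[
\M'=\{p\in\M\setminus T_0\mid(T_0\cup\{p\},p)\text{ is good}\}
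\]
satisfies
\begin{equation}\label{eq:many}
|\M'|\ge\tfrac12(3Kh-h+2)>Kh.
\end{equation}

\medskip\noindent{\bf Step 3.} \emph{A common fibration.}
By Lemma \ref{lem:interp} (1), $\mathcal{L}_{T_0}$ has dimension $r+1$, and evaluation at any $p\in\M'$ is a non-zero linear form on it. Choose a basis $g_0,\ldots,g_r$ of $\mathcal{L}_{T_0}$ such that $g_0$ vanishes nowhere on $\M'$. Define $\pi$ and $U$ as in Lemma \ref{lem:polar}.

For $p\in\M'$, the polynomials $g_i-\pi_i(p)g_0$, $1\le i\le r$, form a basis of $\mathcal{L}_{T_0\cup\{p\}}$. On $\pi^{-1}(\pi(p))$ their differentials are $g_0\,d\pi_i$. Therefore
\begin{equation}\label{eq:fiber}
p\in U\cap\pi^{-1}(\pi(p))\subset F_{T_0\cup\{p\}}.
\end{equation}

\medskip\noindent{\bf Step 4.} \emph{Moving to the polar variety.}
Apply Lemma \ref{lem:polar} to $\M'$, with $D=(m+1)\lambda$. We obtain a chart $W=Y[w]$ of dimension $r$, where
\[
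\deg w_j\le(4r+1)D+2\lambda+1\le4mD\le6m^2\lambda.
\]
By (\ref{eq:fiber}) and the definition of a good pair, each $p\in\M'$ has a point $p'\in W(\R)$ with $\rho(p,p')\le4K\Delta$. For distinct $p,q\in\M'$,
\[
\rho(p',q')>9K\Delta-8K\Delta\ge\Delta.
\]
By (\ref{eq:many}), $W(\R)$ thus contains a $\Delta$-separated set of more than $Kh$ points. This contradicts (\ref{eq:ind}).
\end{proof}

\section{Reduction to low dimension}\label{sec:reduction}

The factor $m^{O(m)}$ in Proposition \ref{prop:key} is $d^{O(k)}$ when $m\le k\log d/\log k$. In this section we bring the dimension down to that range, using linear maps. Jacobian minors have degrees too large for this purpose. Following \cite{SS17}, we use Lagrange multipliers and a bihomogeneous count instead.

Fix $d\ge2$. A \emph{smooth system} is a tuple $f$ of non-constant real polynomials of degree at most $d$ whose real zero set $X$ lies over $V$ and is contained in $\Reg(f)$. Its dimension and degree are those of the chart $\Reg(f)$. Note that $X$ is closed.

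\begin{notation}
For positive integers $m\le N$ and real $\delta\ge1$, consider all smooth systems of dimension at most $m$, in at most $N$ variables, and of degree at most $\delta$. Let $\Diam(m,N,\delta)$ be the supremum of $\rho(x,y)$, where $x,y$ lie in the same connected component of the real zero set of such a system.
\end{notation}

Propositions \ref{prop:key} and \ref{prop:conn} a), with $\lambda=Nd$, give
\begin{equation}\label{eq:low}
\Diam(m,N,\delta)\le\delta^2(Nd)^{O(m)}.
\end{equation}

\subsection{Baby steps}

\begin{lemma}\label{lem:baby}
Let $f$ be a smooth system of dimension $m$ and degree $\delta$ in $N$ variables, with real zero set $X$. Let $0\le r<m$ and let $\M\subset X$ be finite. After an arbitrarily small perturbation of $\M$ in $X$, there is a linear map $\pi:\R^N\to\R^r$ such that:
\begin{enumerate}
\item for each $p\in\M$, the tuple $(f,\pi-\pi(p))$ is a smooth system of dimension $m-r$ and degree at most $\delta$;
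\item there is a smooth system of dimension $r$, in at most $2N$ variables and of degree at most $\delta(6Nd/m)^m$, whose real zero set, projected to $\R^N$, meets every connected component of $X\cap\pi^{-1}(\pi(p))$ for every $p\in\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\pi$ so that $\pi|_X$ is a submersion at the points of $\M$. By Sard's theorem we can move these points so that their images are regular values of $\pi|_X$. This gives (1).

Let $c=N-m$ and define $\Phi:X\times\R^{c+r}\to\R^N$ by
\[
\Phi(x,\mu)=x+\sum_{i=1}^c\mu_i\nabla f_i(x)+\sum_{j=1}^r\mu_{c+j}\nabla\pi_j.
\]
If $a$ is a regular value of $\Phi$, then $(f,\Phi-a)$ is a smooth system of dimension $r$ in $N+c+r\le2N$ variables. Each component of a fiber in (1) is a closed submanifold of $\R^N$. It has a point $x$ nearest to $a$, and $\Phi(x,\mu)=a$ for some $\mu$.

To bound the degree, intersect $\Reg(f,\Phi-a)$ with $r$ generic hyperplanes. The resulting points are isolated zeros of $N+r$ equations of bidegree at most $(d,1)$ on $\overline{\Reg(f)}\times\mathbb{P}^{c+r}$, a variety of dimension $N+r$. Their number is at most the degree of this variety in the embedding of bidegree $(d,1)$, which is
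\[
\delta\binom{N+r}{m}d^m\le\delta\Bigl(\frac{6Nd}{m}\Bigr)^m.\qedhere
\]
\end{proof}

\subsection{Giant steps}
The costs of consecutive baby steps add up. A factor of the size of the degree is paid only once, after the last of them.

\begin{lemma}\label{lem:giant}
Let $b,t$ be positive integers with $b\le m\le tb$. Put $N'=2^tN$ and $\delta'=\delta(6N'd/m)^{mt}$. Then
\[
\Diam(m,N,\delta)\le4t\,\delta'\,\Diam(b,N',\delta').
\]
\end{lemma}

\begin{proof}
Put $\Delta=\Diam(b,N',\delta')$. Let $X$ be the real zero set of a system counted on the left, and let $\M\subset X$ be finite and $2t\Delta$-separated.

If $\dim X>0$, apply Lemma \ref{lem:baby} with fibers of dimension $\min(b,\dim X)$, keeping the separation. Replace each point of $\M$ by a real zero of the new system lying above the same component of its fiber. Each point moves by at most $\Delta$ for $\rho$, so the separation drops by at most $2\Delta$. Repeat with the new system until the dimension is zero, which takes at most $t$ steps.

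The function $j\mapsto(6N'd/j)^j$ increases for $j\le m$. So all the systems encountered have at most $N'$ variables and degree at most $\delta'$. The final points are $0$-separated, hence distinct, and $|\M|\le\delta'$. Thus $X$ is $(\lfloor\delta'\rfloor,2t\Delta)$-small, and Proposition \ref{prop:conn} a) applies.
\end{proof}

\begin{proposition}\label{prop:diam}
$\Diam(k,k,d)\le d^{O(k\omega(k,d))}$.
\end{proposition}

\begin{proof}
Logarithms are in base $2$. Define
\[
u_0=1,\qquad t_i=\lceil2u_i^{1/4}\rceil,\qquad u_{i+1}=t_iu_i.
\]
Then $t_i\le3u_i^{1/4}$ and $u_{i+1}\ge2u_i^{5/4}$. In particular $t_0+\cdots+t_i\le19u_i^{1/4}$. Let $\ell$ be the least index with $u_\ell\ge\log k/\log d$. Since $\log u_i\ge(5/4)^{i-1}$ for $i\ge1$, we have $\ell+1=O(\omega(k,d))$.

Put $m_i=\lceil k/u_i\rceil$, $N_0=k$, $\delta_0=d$, and
\[
N_{i+1}=2^{t_i}N_i,\qquad\delta_{i+1}=\delta_i(6N_{i+1}d/m_i)^{m_it_i}.
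\]
As $m_{i+1}\le m_i\le t_im_{i+1}$, Lemma \ref{lem:giant} and (\ref{eq:low}) give
\begin{equation}\label{eq:product}
\Diam(k,k,d)\le\delta_\ell^2\,(N_\ell d)^{O(m_\ell)}\prod_{i<\ell}4t_i\delta_{i+1}.
\end{equation}

For $i<\ell$ we have $u_i\le k$, hence $k/u_i\le m_i\le2k/u_i$. Therefore
\[
\log\frac{\delta_{i+1}}{\delta_i}\le6ku_i^{-3/4}\bigl(\log(6du_i)+19u_i^{1/4}\bigr)=O\bigl(u_i^{-1/2}\,k\log d\bigr).
\]
The series $\sum u_i^{-1/2}$ converges, so $\delta_i\le d^{O(k)}$ uniformly for $i\le\ell$. Also $t_i\le3k$ for $i<\ell$.

Finally, $t_0+\cdots+t_{\ell-1}\le19\min(u_\ell,k)$ and $\log k\le u_\ell\log d$. Hence
\[
m_\ell\log(N_\ell d)\le\Bigl(\frac{k}{u_\ell}+1\Bigr)\bigl(\log k+19\min(u_\ell,k)+\log d\bigr)=O(k\log d).
\]
So the right side of (\ref{eq:product}) is $d^{O(k(\ell+1))}$.
\end{proof}

\section{Main result}\label{sec:main}

We first remove the smoothness hypotheses by deformation, and then pass to semi-algebraic sets.

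\begin{proof}[Proof of Theorem \ref{thm:pigeon}]
Let $Q$ be a sum of squares of degree at most $2d$ defining $Z$. We may assume $Q\ne0$. Let $B$ be the open ball of radius $R$ centered at the origin, and put
\[
n=E_{k-1}(2d)^k,\qquad\Delta=L_{k-1}(2d)^{k-1}.
\]
We claim that $Z\cap B$ is $(n,\Delta)$-small with respect to $V=Z\cap\overline B$. For $R$ large this gives a), and by Proposition \ref{prop:conn} a) it gives b).

Let $p_0,\ldots,p_n\in Z\cap B$ be distinct. For $\eps>0$, the real zero set $V_\eps$ of $f_\eps=Q-\eps(R^2-|X|^2)$ is a compact subset of $\overline B$. We have $f_\eps(p_i)<0$, and $Q$ is positive at points arbitrarily close to $p_i$. So there are points $p_i(\eps)\in V_\eps$ tending to $p_i$ as $\eps\to0$.

Every small $\eps>0$ is a regular value of $Q/(R^2-|X|^2)$ on $B$. So the $p_i(\eps)$ lie in the chart $\Reg(f_\eps)$, whose degree and weight are at most $2d$. By Proposition \ref{prop:key}, applied over $V_\eps$, two of them lie on a track in $V_\eps$ of degree at most $\Delta$. Along a sequence $\eps\to0$ the two indices are fixed and the tracks converge as in Lemma \ref{lem:limit}. The limit lies in $Z\cap\overline B$, because $Q\le\eps R^2$ on $V_\eps$. This proves the claim.
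\end{proof}

\begin{proposition}\label{prop:alg}
Let $Q\in\R[X_1,\ldots,X_k]$ be non-negative, of degree at most $d\ge4$. Any two points of a connected component of $\ZZ(Q,\R^k)$ lie on a track in $\ZZ(Q,\R^k)$ of degree $d^{O(k\omega(k,d))}$.
\end{proposition}

\begin{proof}
Choose $R$ such that some path in $\ZZ(Q,\R^k)$ between the two points lies in the ball of radius $R$. The polynomial
\[
H=Q+(X_1^2+\cdots+X_{k+1}^2-R^2)^2+X_{k+2}^2
\]
is proper. For small $\eps>0$, the set $V_\eps=\{H=\eps\}$ is a compact non-singular hypersurface. The path lifts to $V_\eps$ by $x\mapsto(x,\sqrt{R^2-|x|^2},\sqrt\eps)$. By Proposition \ref{prop:diam}, applied in $\R^{k+2}$ over $V_\eps$, the lifted endpoints lie on a track in $V_\eps$ of degree $d^{O(k\omega(k,d))}$. Let $\eps\to0$, apply Lemma \ref{lem:limit}, and project to $\R^k$.
\end{proof}

We also need Canny's silhouette. The construction below is a variant of the deformation in \cite[Chapter 12]{BPRbook}.

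\begin{lemma}\label{lem:sil}
Let $Q\in\R[X_1,\ldots,X_k]$, $k\ge2$, be non-negative, of degree at most $d$. There is an algebraic set $\Gamma\subset\C^k$, defined over $\R$, of dimension at most one and degree at most $(d+2)^{k-1}$, which meets every connected component of every slice $\ZZ(Q,\R^k)_t$.
\end{lemma}

\begin{proof}
Let $e\in\{d+1,d+2\}$ be even and put $G=X_2^e+\cdots+X_k^e$. Let $\Sigma$ be the set of $(\eps,x)\in\C^{1+k}$ with $\eps\ne0$ and
\[
\frac{\partial(Q+\eps G)}{\partial X_i}(x)=0,\qquad2\le i\le k.
\]
For fixed $\eps\ne0$ and $x_1$, the leading forms of these equations are non-zero multiples of the $X_i^{e-1}$, so there are finitely many solutions. Hence $\dim\Sigma\le2$, and $\deg\Sigma\le e^{k-1}$. Let $\Gamma$ be the intersection of the Zariski closure of $\Sigma$ with $\{\eps=0\}$. It has dimension at most one and degree at most $e^{k-1}$.

Let $C$ be a component of $\ZZ(Q,\R^k)_t$, let $x_0\in C$, and put $\gamma=G(x_0)$. In the compact set $\{X_1=t,\ G\le\gamma+1\}$, choose a compact neighborhood $U$ of $C\cap\{G\le\gamma+1\}$ meeting no other component of the slice. For $\eps>0$, a minimizer $x_\eps$ of $Q+\eps G$ on $U$ satisfies $G(x_\eps)\le\gamma$ and $Q(x_\eps)\le\eps\gamma$.

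Along a sequence $\eps\to0$, the points $x_\eps$ therefore converge to some $x\in C$ with $G(x)\le\gamma$. This point is interior to $U$ in the hyperplane $X_1=t$. So eventually $(\eps,x_\eps)\in\Sigma$, and $x\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal{P}$ be the family of $s$ polynomials describing $S$. Call \emph{cell} a connected component of the realization of a sign condition on $\mathcal{P}$. There are $(sd)^{O(k)}$ cells \cite[Chapter 7]{BPRbook}, and $S$ is a union of cells. For a sign condition $\sigma$ put
\[
Q_\sigma=\sum_{\sigma(P)=0}P^2+\Bigl(X_{k+1}\prod_{\sigma(P)\ne0}P-1\Bigr)^2.
\]
This polynomial has degree at most $2sd+2$. Each cell of $\sigma$ is the homeomorphic projection of a connected component of $\ZZ(Q_\sigma,\R^{k+1})$. By Proposition \ref{prop:alg}, any two points of a cell are joined inside it by a path of degree $(sd)^{O(k\omega)}$.

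\medskip\noindent{\bf Proof of a).}
To pass from one cell to another we use a form of the quantitative curve selection lemma \cite{BR22}. Let $C$ be a cell of $\sigma$ and let $x\in\overline C\setminus C$. Apply Lemma \ref{lem:sil} to
\[
Q_\sigma+\Bigl(X_0-\sum_{i=1}^k(X_i-x_i)^2\Bigr)^2,
\]
with $X_0$ as first coordinate. Let $\Gamma'\subset\C^k$ be the Zariski closure of the projection of the resulting curve. Every small sphere centered at $x$ meets $C$, and therefore meets $\Gamma'\cap C$. So $x$ is in the closure of $\Gamma'\cap C$. By curve selection, a path in $\{x\}\cup(\Gamma'\cap C)$ joins $x$ to a point of $C$. Its degree is $(sd)^{O(k)}$.

Call two cells adjacent if one meets the closure of the other. The cells in a connected component of $S$ form a connected graph for this relation. Follow a simple path in this graph, and concatenate the paths within cells and between adjacent cells. The total degree is $(sd)^{O(k\omega)}$.

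\medskip\noindent{\bf Proof of b).}
Apply Lemma \ref{lem:sil} to $Q_\sigma$ for each realizable $\sigma$. Let $\Gamma\subset\C^k$ be the Zariski closure of the union of the projections of these curves. Its degree $\Delta$ is $(sd)^{O(k)}$. Each component of $S_t$ contains a component of $C_t$ for some cell $C$. Hence $S\cap\Gamma$ satisfies $\RM_2$.

A generic real linear form makes $\Gamma$ a covering with at most $\Delta$ sheets outside $O(\Delta^2)$ values. So $\Gamma\cap\R^k$ is a union of $\Delta^{O(1)}$ points and arcs. On an irreducible component of $\Gamma$, each $P\in\mathcal{P}$ either vanishes identically or has at most $d\Delta$ zeros. It follows that $S\cap\Gamma$ has $(sd)^{O(k)}$ connected components. Choose a point in each.

In every component of $S$, use a) to join one point to all the chosen points and all the points of $\M_0$ in that component. The union of these paths with $S\cap\Gamma$ is the required roadmap.

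The last assertion of the theorem follows from $\omega=O(1+\log k/\log sd)$ and $\omega\le\omega(k,2)$.
\end{proof}

\section{Appendix: paths with rational coefficients}\label{sec:bits}

We deduce Corollary \ref{cor:bits} by a dyadic subdivision of the kind used by Yomdin \cite{Yomdin}.

\begin{proof}[Proof of Corollary \ref{cor:bits}]
Put $G=P_1\cdots P_s$ and $g=G^2/(1+|X|^2)^{sd+1}$. The function $g$ tends to $0$ at infinity. Its critical values form a finite set, defined by an existential formula with one free variable. After quantifier elimination \cite[Chapter 14]{BPRbook}, they are roots of non-zero integer polynomials of degree $(sd)^{O(k)}$ and bit size $\tau(sd)^{O(k)}$. So there is $L_0=\tau(sd)^{O(k)}$ such that $g(x)$, $g(y)$ and all positive critical values exceed $2^{-L_0}$.

The set $\{g\ge2^{-L_0}\}$ is then a deformation retract of $\{g>0\}$. Hence $x$ and $y$ lie in the same component $C$ of it, and $C\subset S$. For a suitable $L=\tau(sd)^{O(k)}$, $L\ge k$, the set $C$ lies in the ball of radius $2^L$, and its $2^{-L}$-neighborhood lies in $S$. Put $\eta=2^{-L}/(10k)$.

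By Theorem \ref{thm:main}, $x$ and $y$ are joined in $C$ by a simple path of degree $\Delta=(sd)^{O(k\omega(k,sd))}$. Cut it into $(k\Delta)^{O(1)}$ arcs, each contained in an irreducible curve and monotone in all coordinates. Parametrize each arc by $t=\sum\pm x_j$, with the signs chosen so that all terms are non-decreasing. Each $x_j(t)$ is then $1$-Lipschitz, and satisfies an irreducible equation $F_j(t,x_j)=0$ of degree at most $\Delta$.

Consider the complex roots of the leading coefficients and discriminants of the $F_j$ with respect to $x_j$, and those of the polynomials $F_j(t,\pm\sqrt{-1})$. There are $(k\Delta)^{O(1)}$ of them. Cut the parameter interval at their real parts. Subdivide each piece dyadically into two end intervals of length at most $\eta$, and $O(L)$ intervals $I$ whose centers are at distance at least $|I|$ from both ends of the piece.

On the disc of radius $|I|$ about the center of $I$, each $x_j$ is holomorphic and omits the values $\pm\sqrt{-1}$. By Schottky's theorem it is bounded by $2^{O(L)}$ on the concentric disc of radius $3|I|/4$. Rescale $I$ to $[-1,1]$. A Taylor polynomial of degree $O(L)$, with coefficients rounded to $O(L)$ bits, then approximates $x_j$ within $\eta$. On an end interval a dyadic constant does so.

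Join consecutive pieces, and the points $x$ and $y$ at the two ends, by line segments. The resulting path stays within $2^{-L}$ of $C$, so it lies in $S$. Its bit size is $(k\Delta L)^{O(1)}$.
\end{proof}

\end{document}
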